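\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gam}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\inv}{\mathrm{inv}}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{rem}[defin]{Remark}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{quest}[defin]{Question}
\newtheorem{prob}[defin]{Problem}
\newtheorem{ex}[defin]{Example}

\title[Pfaffian numbers and dyadic rotations]{Pfaffian numbers via cohomology of the group of dyadic rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a graph with $N$ vertices and average degree $d$ that has a perfect matching. We show that the perfect matching polynomial of $\Gamma$ is a linear combination of at most $(66+11\log_2 d)^N$ Pfaffians, all coming from acyclic orientations. The base of this bound is logarithmic in $d$, whereas the classical formula in terms of the genus has a base exponential in $d$. The proof expands the sign of a perfect matching as a $2$--adic series of products of linking numbers, and uses a random translation to make the series terminate early.
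\end{abstract}

\maketitle

\section{Introduction}

Let $\gam$ be a finite simple graph. An old problem, which for bipartite graphs goes back to P\'olya~\cite{Polya}, is to count the perfect matchings of $\gam$ by attaching signs to its adjacency matrix and taking a Pfaffian. Kasteleyn~\cite{Kasteleyn} showed that this can be done when $\gam$ is planar. For $K_{3,3}$ it cannot be done, and one needs a linear combination of several Pfaffians. In this paper we bound the number of Pfaffians that an arbitrary graph requires.

Suppose that $\gam$ has vertex set $\{1,\ldots,N\}$, where $N=2n\geq 2$, and has at least one perfect matching. Assign a variable $x_f$ to each edge $f$, and put $x^M=\prod_{f\in M}x_f$. Given an orientation $D$ of $\gam$ and a perfect matching $M$ with arcs $i_1\to j_1,\ldots,i_n\to j_n$, let $\sgn_D(M)$ be the sign of the permutation $(i_1,j_1,\ldots,i_n,j_n)$. Summing over all perfect matchings, we set
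\[\PM(\gam)=\sum_M x^M,\qquad \Pf(\gam,D)=\sum_M\sgn_D(M)\,x^M.\]
The second polynomial is the Pfaffian of the skew adjacency matrix of $D$. Following Norine~\cite{Norine}, the \emph{Pfaffian number} $\pf(\gam)$ is the least $R$ for which there are orientations $D_1,\ldots,D_R$ and real numbers $c_1,\ldots,c_R$ such that
\[\PM(\gam)=\sum_{r=1}^R c_r\,\Pf(\gam,D_r).\]
All logarithms below are to the base $2$.

\subsection{Perfect matchings versus Pfaffians}

Galluccio--Loebl~\cite{GL} and Tesler~\cite{Tesler} proved that $\pf(\gam)\leq 4^g$ when $\gam$ has orientable genus $g$. Small values of the Pfaffian number were studied by Norine~\cite{Norine} and by Miranda--Lucchesi~\cite{ML}. That it is unbounded was shown only recently, by Junchaya--Miranda--Lucchesi~\cite{JML}, who suggested that it might grow exponentially for complete graphs. Pant--Singh~\cite{PS} then proved that
\begin{equation}\label{eq:lower}
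\pf(K_{2n})\geq\pf(K_{n,n})\geq (8/3)^{\lfloor n/3\rfloor},
\end{equation}
and that exponential growth occurs already among cubic graphs.

The upper bounds that we know of in the literature are far from this once the degree is large. If $\gam$ has average degree $d$, then Euler's formula gives $4^g\geq 2^{(d-6)N/6}$. If $\gam$ has $m$ perfect matchings, then a dimension count gives $\pf(\gam)\leq m$, but $m\geq (d/e)^{N/2}$ for every $d$--regular bipartite graph. For complete graphs these two bounds are $2^{\Theta(N^2)}$ and $2^{\Theta(N\log N)}$ respectively. This leaves the following problem.

\begin{prob}\label{prob:growth}
How large can the Pfaffian number of a graph be, in terms of its order and its degree? In particular, can it stay above a fixed positive power of the number of perfect matchings, for regular bipartite graphs of growing degree?
\end{prob}

Our first result replaces the bases $2^{\Theta(d)}$ and $\Theta(\sqrt d)$ by $O(\log d)$.

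\begin{thm}\label{thm:main}
Let $\gam$ be a graph with $N$ vertices, average degree $d$, and $m\geq 1$ perfect matchings. Then
\[\pf(\gam)\leq\left(66+22\,\frac{\log m}{N}\right)^N\leq (66+11\log d)^N.\]
The orientations may be taken to be acyclic, and the coefficients may be taken in $\Z[1/2]$.
\end{thm}

Theorem~\ref{thm:main} gives a negative answer to the second question in Problem~\ref{prob:growth} (Corollary~\ref{cor:regular}). Together with~\eqref{eq:lower}, it determines $\log\pf(K_N)$ to within a factor $O(\log\log N)$. It falls short of a complete answer to the first question, since we do not decide whether $\pf(K_N)=2^{O(N)}$. We do obtain a bound of that form if an exponentially small fraction of the coefficients is allowed to be wrong.

\begin{thm}\label{thm:most}
Let $\gam$, $N$ and $m$ be as in Theorem~\ref{thm:main}, and let $t\geq 0$ be real. There is a $\Z[1/2]$--linear combination of at most $(66+22t)^N$ Pfaffians of acyclic orientations of $\gam$ which differs from $\PM(\gam)$ in fewer than $2^{-tN}m$ coefficients.
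\end{thm}

Both theorems, and a consequence for P\'olya's problem on permanents, are deduced in Section~\ref{sec:all} from a statement that does not involve $\gam$.

\subsection{Signs of matchings}

An acyclic orientation of $K_N$ is the same thing as a linear order on $\{1,\ldots,N\}$. We will construct a random signed combination of few linear orders, in which any given perfect matching almost always receives total weight exactly $1$.

\begin{prop}\label{prop:random}
Let $N\geq 2$ be even and let $t\geq 0$. There is a random list of acyclic orientations $D_1,\ldots,D_R$ of $K_N$, with $R\leq(66+22t)^N$, and there are coefficients $c_1,\ldots,c_R\in\Z[1/2]$, such that every perfect matching $M$ of $K_N$ satisfies
\[\Pr\left(\sum_{r=1}^R c_r\,\sgn_{D_r}(M)\neq 1\right)<2^{-tN}.\]
\end{prop}

The idea is to attach a chord of a circle to each vertex, and to multiply the linking numbers of the chords that are paired by $M$. For suitably placed chords, this product is a cocycle on the group of dyadic rotations. Since the cup product is graded commutative, its class is the sign of $M$ times a fixed multiple of the $n^{th}$ power of the Euler class. Evaluating on an explicit cycle expresses the sign of $M$ as an infinite series that converges $2$--adically. The late terms of this series involve short chords, which are unlikely to be linked after a random translation. Thus, with high probability, all of the late terms are zero.

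The homological ingredients are classical. Shuffle products and divided powers in the bar complex are due to Eilenberg--Mac Lane~\cite{EM} and Cartan~\cite{Cartan}. For the use of finite groups of rotations to detect powers of the Euler class, see Milnor~\cite{Milnor} and Nariman~\cite{Nariman}. The telescoping chain in Lemma~\ref{lem:cycle} is a $2$--adic counterpart of one used in $\ell^1$--homology by Mitsumatsu~\cite{Mitsumatsu}.

\section{Dyadic chords and the sign of a matching}\label{sec:chords}

This section contains the proof of Proposition~\ref{prop:random}. We write a perfect matching of $K_N$ as $M=\{\{i_1,j_1\},\ldots,\{i_n,j_n\}\}$ with $i_r<j_r$ for all $r$, and we let $\sgn(M)$ be the sign of the permutation $(i_1,j_1,\ldots,i_n,j_n)$. Then
\begin{equation}\label{eq:sign}
\sgn_D(M)=\sgn(M)\prod_{r=1}^n\epsilon_D(i_r,j_r),
\end{equation}
where $\epsilon_D(i,j)=1$ if $i\to j$ in $D$, and $\epsilon_D(i,j)=-1$ otherwise.

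\subsection{Cohomology of abelian groups}

Let $G$ be an abelian group, written additively. The \emph{normalized bar complex} $C_*(G)$ is free abelian on the symbols $[g_1|\cdots|g_p]$ with all $g_i\neq 0$, and a symbol containing a zero entry is read as $0$. Its differential is
\[\partial[g_1|\cdots|g_p]=[g_2|\cdots|g_p]+\sum_{i=1}^{p-1}(-1)^i[g_1|\cdots|g_i+g_{i+1}|\cdots|g_p]+(-1)^p[g_1|\cdots|g_{p-1}].\]
The dual complex computes $H^*(G,\Z)$. The \emph{shuffle product} $[g_1|\cdots|g_p]*[h_1|\cdots|h_q]$ is the sum of all $\binom{p+q}{p}$ interleavings of the two symbols, each taken with the sign of the corresponding permutation.

If $f$ and $f'$ are inhomogeneous cochains of degrees $p$ and $q$ with values in $G$--modules $V$ and $V'$, then their cup product is the $V\otimes V'$--valued cochain
\[(f\smile f')(g_1,\ldots,g_{p+q})=f(g_1,\ldots,g_p)\otimes(g_1+\cdots+g_p)\cdot f'(g_{p+1},\ldots,g_{p+q}).\]
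We use the following standard facts, for which we refer to~\cite[Sections V.3 and V.5]{Brown}. They are unaffected by the convention of inserting a factor $(-1)^{pq}$ in the last formula.

\begin{lem}\label{lem:standard}
Let $G$ be an abelian group.
\begin{enumerate}
\item
The cup product is well defined on cohomology, associative, and natural in the coefficient modules. If $\alpha\in H^p(G,V)$ and $\alpha'\in H^q(G,V')$, then the flip $V\otimes V'\to V'\otimes V$ carries $\alpha\smile\alpha'$ to $(-1)^{pq}\alpha'\smile\alpha$.
\item
The shuffle product makes $C_*(G)$ an associative, graded commutative ring, and $\partial(y*y')=\partial y*y'+(-1)^p\,y*\partial y'$ for $y\in C_p(G)$.
\end{enumerate}
\end{lem}

From now on, $\T=\R/\Z$ is the circle and $G=\Z[1/2]/\Z\subset\T$ is the group of dyadic rotations. We write $\gamma_j\in G$ for the class of $2^{-j}$, so that $\gamma_0=0$.

\subsection{Linking of chords}

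For $x\in\T$, let $\bar x\in[0,1)$ be its representative. Let $\kappa(x,y)\in\{-1,0,1\}$ be the sign of the real number $\bar y-\bar x$. Let $I$ be the group of finite integral combinations $\mu=\sum_{x\in\T}\mu(x)\delta_x$ with $\sum_x\mu(x)=0$. The circle acts on $I$ by $g\cdot\delta_x=\delta_{x+g}$. We define a skew-symmetric bilinear form $\beta\colon I\times I\to\Z$ by
\[\beta(\mu,\nu)=\sum_{x,y}\mu(x)\nu(y)\kappa(x,y).\]
For $0<a\leq 1/2$, we call $\delta_{x+a}-\delta_x$ a \emph{chord of length $a$}. On two chords with four distinct endpoints, $\beta$ is twice their linking number.

\begin{lem}\label{lem:link}
The form $\beta$ has the following properties.
\begin{enumerate}
\item
We have $\beta(g\cdot\mu,g\cdot\nu)=\beta(\mu,\nu)$ for all $g\in\T$ and $\mu,\nu\in I$.
\item
If $0<a,b\leq 1/2$, and if $x,y\in\T$ are independent and uniformly distributed, then
\[\Pr\big(\beta(\delta_{x+a}-\delta_x,\ \delta_{y+b}-\delta_y)\neq 0\big)\leq 2\min(a,b).\]
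\end{enumerate}
\end{lem}
\begin{proof}
Put $h(0)=0$, and put $h(z)=1-2\bar z$ for $z\neq 0$. Checking the cases $\bar x<\bar y$, $\bar x=\bar y$ and $\bar x>\bar y$, we find that
\[\kappa(x,y)=2\bar y-2\bar x+h(y-x).\]
The coefficients of $\mu$ and of $\nu$ sum to zero, so the first two terms contribute nothing to $\beta(\mu,\nu)$. The third term is invariant under rotation, which proves (1).

For (2), we may assume $a\leq b$ by skew-symmetry. By (1), we may then take $x=0$ and $y$ uniform. If $\bar z>a$, then $\kappa(a,z)=\kappa(0,z)=1$. Hence the pairing vanishes unless one of $y$ and $y+b$ lies in the arc $[0,a]$, an event of probability at most $2a$.
\end{proof}

\subsection{A reduction to a congruence}

A \emph{word} is a sequence $k=(k_1,\ldots,k_N)$ of positive integers in which every integer occurs an even number of times. We write $|k|=k_1+\cdots+k_N$, which is even and at least $N$, and we write $\inv(k)$ for the number of pairs $i<j$ with $k_i>k_j$. The \emph{weight} of $k$ is the integer
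\[w(k)=(-1)^{\inv(k)}\,2^{(|k|-N)/2}.\]
Let $W_K$ denote the set of words all of whose entries are at most $K$.

\begin{defin}\label{def:chords}
Let $s=(s_1,\ldots,s_N)\in\T^N$ and let $k$ be a word. For $1\leq i\leq N$, put
\[p_i=s_i+\gamma_{k_1}+\cdots+\gamma_{k_{i-1}},\qquad \mu_i=\delta_{p_i+\gamma_{k_i}}-\delta_{p_i}.\]
The \emph{linking product} of a perfect matching $M$ of $K_N$ is
\[L_M(s,k)=\prod_{r=1}^n\beta(\mu_{i_r},\mu_{j_r}).\]
\end{defin}

The vertex $i$ thus receives a chord of length $2^{-k_i}$. The following congruence is the heart of the argument.

\begin{lem}\label{lem:congruence}
For every $s\in\T^N$, every perfect matching $M$ of $K_N$, and every $K\geq 1$, we have
\[\sum_{k\in W_K}w(k)\,L_M(s,k)\equiv(-2)^n\,\sgn(M)\pmod{2^K}.\]
\end{lem}

\begin{ex}
Let $N=2$, so that the words are the pairs $(j,j)$, with weights $2^{j-1}$. Suppose that the representative of $s_1-s_2$ lies strictly between $2^{-J}$ and $2^{-J+1}$. The linking product equals $2$ for $j<J$, equals $-2$ for $j=J$, and vanishes for $j>J$. For $K\geq J$, the sum in Lemma~\ref{lem:congruence} is therefore
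\[2\,(2^{J-1}-1)-2\cdot 2^{J-1}=-2.\]
The congruence has become an equality because the series terminates. For random $s$, the probability that $J>j$ is $2^{-j}$.
\end{ex}

We postpone the proof of Lemma~\ref{lem:congruence} to Subsection~\ref{ss:euler}. The next lemma shows that the early termination seen in the example occurs for all $N$.

\begin{lem}\label{lem:tail}
Let $t\geq 0$, let $T=(12+4t)N$, and let $s\in\T^N$ be uniformly distributed. For each perfect matching $M$ of $K_N$, the probability that $L_M(s,k)\neq 0$ for some word $k$ with $|k|>T$ is less than $2^{-tN}$.
\end{lem}
\begin{proof}
Fix a word $k$. The points $p_1,\ldots,p_N$ of Definition~\ref{def:chords} are independent and uniform. Distinct edges of $M$ involve disjoint pairs of these points, so the $n$ factors of $L_M(s,k)$ are independent. By Lemma~\ref{lem:link},
\[\Pr\big(L_M(s,k)\neq 0\big)\leq\prod_{r=1}^n 2^{\,1-\max(k_{i_r},k_{j_r})}\leq 2^{N/2}\,2^{-|k|/2}.\]
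If $|k|>T$ then $2^{-|k|/2}\leq 2^{-T/4}\,2^{-|k|/4}$. Summing over all such words bounds the probability in the statement by
\[2^{N/2}\,2^{-T/4}\Big(\sum_{j\geq 1}2^{-j/4}\Big)^N=2^{-tN}\left(\frac{\sqrt 2}{8\,(2^{1/4}-1)}\right)^N.\]
Since $2^{1/4}>1.18$, we have $8\,(2^{1/4}-1)>1.44>\sqrt 2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Let $s\in\T^N$ be uniform, and let $T=(12+4t)N$. Discarding a set of measure zero, we assume that $s_i-s_j\notin G$ for $i\neq j$.

For a word $k$ and a vector $\eta\in\{0,1\}^N$, consider the points
\[y_i=s_i+\gamma_{k_1}+\cdots+\gamma_{k_{i-1}}+\eta_i\gamma_{k_i},\qquad 1\leq i\leq N.\]
They lie in distinct cosets of $G$, and so are distinct. Let $D(k,\eta)$ be the acyclic orientation of $K_N$ in which $i\to j$ exactly when $\bar y_i<\bar y_j$. Then $\epsilon_{D(k,\eta)}(i,j)=\kappa(y_i,y_j)$.

Write $|\eta|=\eta_1+\cdots+\eta_N$. When we expand each chord $\mu_i$ into its two endpoints, the choice of endpoints given by $\eta$ has coefficient $(-1)^{N-|\eta|}=(-1)^{|\eta|}$. By~\eqref{eq:sign}, we obtain
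\begin{equation}\label{eq:expand}
\sgn(M)\,L_M(s,k)=\sum_{\eta\in\{0,1\}^N}(-1)^{|\eta|}\,\sgn_{D(k,\eta)}(M).
\end{equation}

Our list consists of the orientations $D(k,\eta)$ with $|k|\leq T$, and their coefficients are
\[c(k,\eta)=(-2)^{-n}(-1)^{|\eta|}\,w(k).\]
There are $\binom{\lfloor T\rfloor}{N}$ sequences of $N$ positive integers with sum at most $T$. The length of the list is therefore at most
\[2^N\binom{\lfloor T\rfloor}{N}\leq\left(\frac{2eT}{N}\right)^N=(24e+8et)^N\leq(66+22t)^N.\]

Fix $M$, and suppose that $L_M(s,k)=0$ whenever $|k|>T$. By Lemma~\ref{lem:tail}, this fails with probability less than $2^{-tN}$. For every integer $K\geq T$, the set $W_K$ contains all words with $|k|\leq T$, so Lemma~\ref{lem:congruence} gives
\[\sum_{|k|\leq T}w(k)\,L_M(s,k)\equiv(-2)^n\,\sgn(M)\pmod{2^K}.\]
Both sides are integers that do not depend on $K$, so they are equal. Multiplying by $(-2)^{-n}\sgn(M)$ and applying~\eqref{eq:expand}, we conclude that
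\[\sum_{|k|\leq T}\ \sum_{\eta}c(k,\eta)\,\sgn_{D(k,\eta)}(M)=1.\qedhere\]
\end{proof}

\subsection{The Euler class and a dyadic cycle}\label{ss:euler}

It remains to prove Lemma~\ref{lem:congruence}. We will interpret the linking products as values of a cocycle, and the weights as coefficients of a cycle modulo $2^K$.

For $x\in\T$, define $u_x\colon G\to I$ by $u_x(g)=\delta_{x+g}-\delta_x$. We have
\[u_x(g+h)=u_x(g)+g\cdot u_x(h),\qquad u_x(g)-u_0(g)=g\cdot(\delta_x-\delta_0)-(\delta_x-\delta_0).\]
Hence each $u_x$ is a $1$--cocycle, and all of them represent the same class $u\in H^1(G,I)$.

For a perfect matching $M$ of $K_N$, define $\lambda_M\colon I^{\otimes N}\to\Z$ by
\[\lambda_M(\nu_1\otimes\cdots\otimes\nu_N)=\prod_{r=1}^n\beta(\nu_{i_r},\nu_{j_r}).\]
By Lemma~\ref{lem:link}, this is a map of $G$--modules, where $G$ acts diagonally on $I^{\otimes N}$ and trivially on $\Z$. It follows that
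\[\phi_{M,s}=\lambda_M\circ(u_{s_1}\smile\cdots\smile u_{s_N})\]
is a normalized integral $N$--cocycle. Comparing the formula for the cup product with Definition~\ref{def:chords}, we see that
\begin{equation}\label{eq:value}
\phi_{M,s}(\gamma_{k_1},\ldots,\gamma_{k_N})=L_M(s,k).
\end{equation}

Let $\chi(g,h)=\lfloor\bar g+\bar h\rfloor\in\{0,1\}$. This is the normalized $2$--cocycle of the extension $0\to\Z\to\Z[1/2]\to G\to 0$, and its class is the \emph{Euler class}. We write $\chi^n$ for its $n^{th}$ cup power.

\begin{lem}\label{lem:class}
The cocycles $\phi_{M,s}$ and $(-2)^n\,\sgn(M)\,\chi^n$ represent the same class in $H^N(G,\Z)$.
\end{lem}
\begin{proof}
We first compute $\beta_*(u\smile u)$. Let $\tau(g)=\kappa(0,g)$, which is $0$ for $g=0$ and $1$ otherwise. We have $\kappa(g,g+h)=\tau(h)-2\chi(g,h)$. Indeed, both sides vanish if $h=0$, and if $h\neq 0$ then adding $h$ lowers the representative of $g$ exactly when $\bar g+\bar h\geq 1$. Therefore
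\begin{align*}
\beta\big(u_0(g),\,g\cdot u_0(h)\big)&=\beta(\delta_g-\delta_0,\ \delta_{g+h}-\delta_g)\\
&=\kappa(g,g+h)-\kappa(0,g+h)+\kappa(0,g)\\
&=-2\chi(g,h)+\big(\tau(h)-\tau(g+h)+\tau(g)\big).
\end{align*}
The last bracket is the coboundary of $\tau$, so $\beta_*(u\smile u)=-2[\chi]$.

The class of $\phi_{M,s}$ is $(\lambda_M)_*(u^N)$, where $u^N\in H^N(G,I^{\otimes N})$ is the $N^{th}$ cup power of $u$. For $M_0=\{\{1,2\},\ldots,\{N-1,N\}\}$, naturality and associativity give
\[(\lambda_{M_0})_*(u^N)=\big(\beta_*(u\smile u)\big)^n=(-2)^n[\chi^n].\]
In general $\lambda_M=\lambda_{M_0}\circ\pi$, where
\[\pi(\nu_1\otimes\cdots\otimes\nu_N)=\nu_{i_1}\otimes\nu_{j_1}\otimes\cdots\otimes\nu_{i_n}\otimes\nu_{j_n}.\]
Since $u$ has degree one, Lemma~\ref{lem:standard} shows that exchanging two adjacent tensor factors sends $u^N$ to $-u^N$. Thus $\pi_*(u^N)=\sgn(M)\,u^N$, and the lemma follows.
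\end{proof}

We now turn to the chain
\[z_{n,K}=\sum_{k\in W_K}w(k)\,[\gamma_{k_1}|\cdots|\gamma_{k_{2n}}]\in C_{2n}(G).\]
We also let $z_{0,K}$ be the empty symbol, which is the unit of $C_*(G)$.

\begin{lem}\label{lem:cycle}
For all $n,K\geq 1$, we have $\partial z_{n,K}\in 2^K\,C_{2n-1}(G)$ and $\chi^n(z_{n,K})=1$.
\end{lem}
\begin{proof}
Put
\[z=z_{1,K}=\sum_{j=1}^K 2^{j-1}[\gamma_j|\gamma_j].\]
We have $\partial[\gamma_j|\gamma_j]=2[\gamma_j]-[\gamma_{j-1}]$ and $[\gamma_0]=0$. The boundary of $z$ therefore telescopes to $\partial z=2^K[\gamma_K]$.

We claim that the $n^{th}$ shuffle power of $z$ is $n!\,z_{n,K}$. Write $b_{j,\ell}$ for the symbol consisting of $2\ell$ copies of $\gamma_j$. In the product $b_{j,1}*b_{j,\ell}$, the shuffle that puts the first factor in positions $p<q$ has sign $-(-1)^{p+q}$. Since
\[\sum_{1\leq p<q\leq 2\ell+2}(-1)^{p+q}=\frac12\left(\Big(\sum_{p=1}^{2\ell+2}(-1)^p\Big)^2-(2\ell+2)\right)=-(\ell+1),\]
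we have $b_{j,1}*b_{j,\ell}=(\ell+1)\,b_{j,\ell+1}$. By induction, $b_{j,1}^{*\ell}=\ell!\,b_{j,\ell}$. The elements $b_{j,1}$ have even degree and hence commute, so the multinomial theorem gives
\[z^{*n}=n!\sum_{\ell_1+\cdots+\ell_K=n}2^{\sum_j(j-1)\ell_j}\;b_{1,\ell_1}*\cdots*b_{K,\ell_K}.\]
The product $b_{1,\ell_1}*\cdots*b_{K,\ell_K}$ has exactly one term for each word $k$ in which every $j$ occurs $2\ell_j$ times, and the sign of that term is $(-1)^{\inv(k)}$. For such a word, $\sum_j(j-1)\ell_j=(|k|-2n)/2$. This proves the claim.

By the Leibniz rule in Lemma~\ref{lem:standard},
\[n!\,\partial z_{n,K}=n\,z^{*(n-1)}*\partial z=n!\,2^K\,z_{n-1,K}*[\gamma_K].\]
As $C_*(G)$ is torsion-free, we may cancel $n!$ to obtain the first assertion.

For $i,j\geq 1$, we have $\chi(\gamma_i,\gamma_j)=0$ unless $i=j=1$, in which case the value is $1$. So the only word contributing to $\chi^n(z_{n,K})$ is $(1,\ldots,1)$, and its weight is $1$.
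\end{proof}

The congruence now follows by pairing the cocycle with the chain.

\begin{proof}[Proof of Lemma~\ref{lem:congruence}]
By Lemma~\ref{lem:class}, there is a homomorphism $\psi\colon C_{N-1}(G)\to\Z$, depending on $M$ and $s$, such that
\[\phi_{M,s}=(-2)^n\,\sgn(M)\,\chi^n+\psi\circ\partial.\]
Evaluate both sides on $z_{n,K}$. By~\eqref{eq:value}, the left side gives $\sum_{k\in W_K}w(k)L_M(s,k)$. By Lemma~\ref{lem:cycle}, the right side gives $(-2)^n\sgn(M)$ plus a multiple of $2^K$.
\end{proof}

\begin{rem}
We have used nothing about $\psi$ except that it takes integer values. In particular, we never need to bound it or to show that it vanishes on short chords. This is the reason for working modulo powers of $2$.
\end{rem}

\section{From one matching to all matchings}\label{sec:all}

We now return to the graph $\gam$, which we regard as a spanning subgraph of $K_N$.

\subsection{Proving Theorems~\ref{thm:main} and~\ref{thm:most}}

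\begin{proof}[Proof of Theorem~\ref{thm:most}]
Take the random list from Proposition~\ref{prop:random}, and restrict each orientation to $\gam$. The restrictions are acyclic. For each perfect matching $M$ of $\gam$, the coefficient of $x^M$ in $\sum_r c_r\Pf(\gam,D_r)$ is $\sum_r c_r\,\sgn_{D_r}(M)$, and no other monomials occur. The expected number of these $m$ coefficients that differ from $1$ is less than $2^{-tN}m$. Some outcome therefore has fewer than $2^{-tN}m$ such coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:most} with $t=(\log m)/N$. The number of wrong coefficients is less than $1$, so the linear combination equals $\PM(\gam)$. This proves the first inequality and the final assertion.

The second inequality is the well-known bound $m\leq d^{N/2}$, whose proof we recall. The union of an ordered pair $(M,M')$ of perfect matchings is a disjoint union of alternating cycles, where a common edge counts as a cycle of length two. Direct each cycle so that its least vertex is left along an edge of $M$. This assigns to every vertex one of its neighbors, and the pair $(M,M')$ can be recovered from the assignment. Hence $m^2\leq\prod_v\deg(v)\leq d^N$, by the inequality of arithmetic and geometric means.
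\end{proof}

\subsection{Bipartite graphs and permanents}

We can now answer the second question in Problem~\ref{prob:growth}.

\begin{cor}\label{cor:regular}
For every $\varepsilon>0$ there is a $d_0$ with the following property. If $\gam$ is a $d$--regular bipartite graph with $d\geq d_0$, of any order, and if $\gam$ has $m$ perfect matchings, then $\pf(\gam)\leq m^{\varepsilon}$.
\end{cor}
\begin{proof}
By the theorem of Egorychev and Falikman~\cite{Egorychev,Falikman}, the permanent of a doubly stochastic $n\times n$ matrix is at least $n!/n^n$. Dividing the biadjacency matrix of $\gam$ by $d$, we get $m\geq d^n\,n!/n^n\geq(d/e)^n$. For $d\geq 3$, Theorem~\ref{thm:main} gives
\[\frac{\log\pf(\gam)}{\log m}\leq\frac{2\log(66+11\log d)}{\log(d/e)},\]
and the right side tends to $0$ as $d\to\infty$.
\end{proof}

For bipartite graphs, Theorem~\ref{thm:main} can also be stated in P\'olya's terms. Call an $n\times n$ matrix $S$ of signs a \emph{threshold matrix} if there are distinct real numbers $a_1,\ldots,a_n,b_1,\ldots,b_n$ such that $S_{ij}$ is the sign of $b_j-a_i$. We write $\circ$ for the entrywise product.

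\begin{cor}\label{cor:permanent}
Let $X$ be an $n\times n$ matrix whose entries are zeros and distinct variables, with at most $dn$ variables, where $d\geq 1$. Then
\[\per(X)=\sum_{r=1}^R c_r\det(S_r\circ X)\]
for some threshold matrices $S_r$ and coefficients $c_r\in\Z[1/2]$, with $R\leq(66+11\log d)^{2n}$.
\end{cor}
\begin{proof}
We may assume that $\per(X)\neq 0$. Let $\gam$ be the bipartite graph that joins $i$ to $n+j$ when $X_{ij}\neq 0$. Its average degree is at most $d$, and $\PM(\gam)=\per(X)$. Given an acyclic orientation $D$ of $\gam$, extend it to a linear order on the vertices and put $S_{ij}=\epsilon_D(i,n+j)$. Then $S$ is a threshold matrix. The matching $M$ determined by $\sigma\in S_n$ has $\sgn(M)=(-1)^{n(n-1)/2}\sgn(\sigma)$, so~\eqref{eq:sign} gives
\[\Pf(\gam,D)=(-1)^{n(n-1)/2}\det(S\circ X).\]
Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Some questions}

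For complete graphs, the lower bound~\eqref{eq:lower} and Theorem~\ref{thm:main} give
\[(8/3)^{\lfloor N/6\rfloor}\leq\pf(K_N)\leq(66+11\log N)^N.\]
Setting variables to zero shows that $K_N$ has the largest Pfaffian number among graphs on $N$ vertices. The main question that remains is thus the following.

\begin{quest}
Is there an absolute constant $C$ such that $\pf(K_N)\leq C^N$ for all even $N$? If so, can this be achieved with acyclic orientations?
\end{quest}

By Theorem~\ref{thm:main}, a negative answer could not be witnessed by graphs with only $2^{O(N)}$ perfect matchings. By Theorem~\ref{thm:most}, a proof of a negative answer would have to be sensitive to errors on a fraction $2^{-tN}$ of the matchings, for every fixed $t$.

The coefficients in our formula are explicit, and so are the orientations once $s\in\T^N$ is given. The choice of $s$ is the only step that is not constructive.

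\begin{quest}
Is there an explicit $s\in\T^N$, with coordinates in distinct cosets of $G$, such that $L_M(s,k)=0$ for all perfect matchings $M$ of $K_N$ and all words with $|k|>CN\log N$, where $C$ is an absolute constant?
\end{quest}

\end{document}
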